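\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\G}{\mathbf{G}_{M,k}}
\newcommand{\Gcc}{\mathbf{G}^{\mathrm{cc}}_{M,k}}
\newcommand{\mL}{\mathbf{m}^L_{M,k}}
\newcommand{\ms}{\overline{\mathbf{m}}^{\,s}_{M,k}}
\newcommand{\mk}{\mathbf{m}_k}
\newcommand{\Mod}{\mathcal{M}_k}
\newcommand{\g}{\mathbf{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Typ}{\operatorname{Typ}_k}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Leb}{Leb}
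\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}

\title{Effective equidistribution of random covers of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wright proved that random covers of a closed hyperbolic surface with fundamental group $F_k$ and length at most $L$ converge, as $L\to\infty$, to an explicit measure on the moduli space of metric graphs. We prove that the same limit arises for every closed negatively curved manifold. When the geodesic flow is exponentially mixing, and so in particular for hyperbolic surfaces, we show that the Prokhorov distance to the limit has order exactly $1/L$, and that the number of convex cocompact covers is a polynomial in $L$ times an exponential, up to an exponentially smaller error. Expansions of the same kind hold for the moments of the length spectrum and, over a surface, for the number of covers of each topological type.
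\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $M$ be a closed connected Riemannian manifold of negative sectional curvature, scaled so that the curvature is at most $-1$. Write $\Gamma=\pi_1(M)$ and let $h$ be the topological entropy of the geodesic flow. For a fixed $k\geq2$, the covers $M_\Delta=\Delta\backslash\Mt$ whose fundamental group is free of rank $k$ are indexed by
\[
\G:=\{\Delta\subset\Gamma\mid\Delta\cong F_k\}/\text{conjugacy}.
\]
A \emph{carrier graph} for $\Delta$ is a $\pi_1$-injective map from a finite connected graph to $M$ whose image on fundamental groups is $\Delta$. The \emph{length} $\ell(\Delta)$ is the least total edge length of a carrier graph, and $\G(L)$ is the finite set of classes of length at most $L$. We ask how large this set is and what its typical element looks like.

For $k=1$ one would be counting closed geodesics, as Huber and Margulis did. For $k\geq2$ the model was introduced by Wright \cite{Wr}, in the case of a closed orientable hyperbolic surface $\Sigma$ of genus $g$. Let $\Typ$ be the finite set of connected trivalent graphs of rank $k$ and put $a_k=\sum_{X\in\Typ}|\Aut(X)|^{-1}$. Starting from the count of critical graph maps by Erlandsson and Souto \cite{ES}, Wright showed that
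\begin{equation}\label{eq:wright}
|\mathbf{G}_{\Sigma,k}(L)|\sim\frac{a_k}{(3k-4)!}\left(\frac{27}{64\pi^2(g-1)}\right)^{k-1}L^{3k-4}e^L ,
\end{equation}
and that the uniform measures on $\mathbf{G}_{\Sigma,k}(L)$ converge to a measure $\mk$ on the moduli space of metric graphs. Neither statement comes with an error term. We remove the restrictions on dimension and curvature, and we make both statements effective.

We call $M$ \emph{exponentially mixing} if its geodesic flow $\varphi_t$ and Bowen--Margulis probability measure $m$ have the following property: for each $\alpha\in(0,1]$ there are $C,\kappa>0$ with
\[
\left|\int A\cdot(B\circ\varphi_t)\,dm-\int A\,dm\int B\,dm\right|\leq Ce^{-\kappa t}\|A\|_{C^\alpha}\|B\|_{C^\alpha}\qquad(t\geq0).
\]
This holds for all negatively curved surfaces \cite{Do}. It holds for all negatively curved locally symmetric manifolds, where $m$ is the Liouville measure \cite{Li}. According to a preprint of Stoyanov \cite{Sto} it holds for every $M$, but we keep it as a hypothesis.

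Let $\Gcc\subset\G$ consist of the convex cocompact subgroups, those whose orbit maps are quasi-isometric embeddings. If $\dim M\leq3$ then $\Gcc=\G$. For surfaces this is classical, and in dimension three it follows from geometrisation, tameness \cite{Ag,CG} and the covering theorem \cite{Ca}. Our first result involves a constant $\tau_M>0$, defined in (\ref{eq:tau}) as the mass of a measure on ideal tripods in $M$.

\begin{theorem}\label{thm:count}
For every $M$ and every $k\geq2$ we have
\[
|\G(L)|\sim c_{M,k}\,L^{3k-4}e^{hL},\qquad c_{M,k}=\frac{a_k\,\tau_M^{2k-2}}{h\,(3k-4)!}.
\]
If $M$ is exponentially mixing then there are $\kappa>0$ and a polynomial $P$ of degree $3k-4$, with leading coefficient $c_{M,k}$, such that
\[
|\Gcc(L)|=P(L)\,e^{hL}+O\big(e^{(h-\kappa)L}\big).
\]
For every $M$, the number of elements of $\G(L)$ which are not convex cocompact is $O(L^{3k-7}e^{hL})$, and it is bounded if $k=2$.
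\end{theorem}

If $M$ is a hyperbolic $n$-manifold and $\omega_j$ is the volume of the unit $j$-sphere, then $h=n-1$ and
\begin{equation}\label{eq:tauhyp}
\tau_M^2=\left(\frac{27}{32}\right)^{n-1}\frac{\omega_{n-2}^2}{\omega_{n-1}\vol(M)}.
\end{equation}
For $n=2$ the leading term is thus (\ref{eq:wright}).

\medskip
We turn to the shape of a random cover. Let $\mL$ be the uniform probability measure on $\G(L)$. Let $\Mod$ be the moduli space of volume one metric graphs of rank $k$, with the length metric induced by the $L^1$-metric on its simplices. For each $\Delta$ choose any shortest carrier graph and rescale it to obtain a point $p(\Delta)\in\Mod$. For $X\in\Typ$, let $\Omega_X$ be the open simplex of volume one metrics on $X$, with its uniform probability measure $\Leb_X$ and its natural map $\pi_X:\Omega_X\to\Mod$. Wright's limit measure is
\[
\mk=\frac1{a_k}\sum_{X\in\Typ}\frac{1}{|\Aut(X)|}(\pi_X)_*\Leb_X .
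\]
The Prokhorov distance $d_P(\alpha,\beta)$ between probability measures is the infimum of those $\epsilon$ for which $\alpha(B)\leq\beta(B^\epsilon)+\epsilon$ for all Borel sets $B$, where $B^\epsilon$ is the $\epsilon$-neighbourhood of $B$. It metrises weak convergence. The following is our main result.

\begin{theorem}\label{thm:limit}
For every $M$ and every $k\geq 2$, the measures $p_*\mL$ converge weakly to $\mk$ as $L\to\infty$. If $M$ is exponentially mixing then there is $C>1$ such that, for all large $L$,
\[
\frac1{CL}\leq d_P\big(p_*\mL,\mk\big)\leq\frac CL .
\]
\end{theorem}

So the limit depends on neither the dimension, the topology nor the metric of $M$. Wright formulates convergence in terms of projectivised length functions, and Proposition \ref{prop:lengthfn} gives that form of the statement for every $M$.

She also considers, following a suggestion of Kaimanovich, the probability measures $\ms$ on $\G$ which give $\Delta$ a mass proportional to $e^{-s\ell(\Delta)}$. They are defined for $s>h$.

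\begin{theorem}\label{thm:ps}
The measures $p_*\ms$ converge weakly to $\mk$ as $s\downarrow h$. If $M$ is exponentially mixing then the error against a bounded Lipschitz function is $O(s-h)$. In that case the series $\sum_{\Delta\in\Gcc}e^{-s\ell(\Delta)}$ extends meromorphically to a half-plane $\operatorname{Re}s>h-\kappa$, where its only pole is at $s=h$ and has order $3k-3$.
\end{theorem}

For geometric invariants of the cover we can go beyond the order $1/L$. Let $\ell_1(\Delta)\leq\ell_2(\Delta)\leq\cdots$ be the lengths of the unoriented closed geodesics of $M_\Delta$, primitive or not, so that $\ell_1$ is the systole. The same definition gives functions $\ell_j$ on $\Mod$.

\begin{theorem}\label{thm:moments}
Let $M$ be exponentially mixing and let $Q$ be a monomial of degree $d$ in $\ell_1,\ell_2,\dots$. There are $\kappa>0$ and a polynomial $P_Q$ of degree $3k-4+d$, with leading coefficient $c_{M,k}\int Q\,d\mk$, such that
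\[
\sum_{\Delta\in\Gcc(L)}Q(\Delta)=P_Q(L)\,e^{hL}+O\big(e^{(h-\kappa)L}\big).
\]
\end{theorem}

Each moment of the length spectrum is therefore exponentially close to a rational function of $L$. For instance, when $k=2$ the expected systole has an expansion $\frac{23}{90}L+b_0+b_1L^{-1}+\cdots$, whose first term was found in \cite{Wr} for hyperbolic surfaces.

Over a surface we obtain such an expansion for each topological type of cover (Corollary \ref{cor:type}). A rank two cover is a pair of pants with probability $\frac45+O(1/L)$. Wright proves the lower bound $\frac35$ and announces a sequel which determines the limiting probabilities, and a related proportion is computed in \cite[Theorem 1.2]{ES}. In constant curvature we therefore claim the expansion as new, and not its first term. We do not compute $\kappa$ or the lower coefficients of any of our polynomials.

\subsection*{A note on related work}
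Erlandsson and Souto \cite{ES} expected relative errors of order $1/L$ in their counts. Chakraborty, Choi and Nag \cite{CCN} have carried their count of curves of given commutator length over to hyperbolic groups, where they obtain the order of growth, and to free groups, where they obtain asymptotics.

Minimal carrier graphs go back to White \cite{Wh}. The shortening argument in Lemma \ref{lem:straight} is of the kind used by Kapovich and Weidmann \cite{KW} and Souto \cite{So}. Lazarovich and Munro \cite[Theorem B]{LM} recently proved that minimal carriers of torsion-free locally quasiconvex subgroups of a hyperbolic group are quasigeodesic, uniformly for each rank. We need such uniformity for nearly minimal carriers and their perturbations, so we give a proof. Our lattice point estimate, Lemma \ref{lem:lattice}, is a smoothed form of the mixing argument of Margulis \cite{Ma} and Roblin \cite{Ro}. Parkkonen and Paulin \cite{PP} prove effective results of this type under an extra regularity hypothesis on $m$.

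\subsection*{Strategy of the proofs}
The arguments of \cite{ES,Wr} discard the graphs which have a short edge. These make up a proportion of order $1/L$, so an expansion has to count them. They are awkward because such a graph may fail to be $\pi_1$-injective, and a subgroup may have several competing minimal carriers.

We do not single out one carrier. Instead we describe graphs by labelling their edges with elements of $\Gamma$, and spread a unit of mass over all nearly minimal labelled graphs carrying a given subgroup. The key point is that this mass, and the amount by which a labelled graph fails to be minimal, are Lipschitz functions of the labels for a visual metric on $\Gamma$, even where edges are short. The count then becomes a product of $3k-3$ lattice point problems. We write each factor as a main term plus a remainder. The products containing $j$ remainders contribute to $P$ in degrees at most $3k-4-j$.

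\subsection*{Section-by-section summary}
In Section \ref{sec:labels} we compactify $\Gamma$, define $\tau_M$ and prove the lattice point estimate.

In Section \ref{sec:graphs} we study labelled graphs and construct the Lipschitz weight.

In Section \ref{sec:count} we evaluate weighted sums over labelled graphs and prove Theorem \ref{thm:count}.

In Sections \ref{sec:measures} and \ref{sec:ps} we prove Theorems \ref{thm:limit} and \ref{thm:ps}.

In Section \ref{sec:expected} we prove Theorem \ref{thm:moments} and count covers by topological type.

\section{The space of edge labels}\label{sec:labels}
In this section we introduce the compact space in which edge labels live, and show that $\Gamma$ equidistributes in it. Throughout the paper $C$ denotes a large constant and $\kappa$ a small one. They may change from line to line but never depend on $L$. For a function $F$ on a metric space, $\|F\|$ is the sum of its supremum norm and its Lipschitz constant. For a vector $t$, $|t|$ is its $L^1$-norm.

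Fix $o\in\Mt$. Write $|g|=d(o,go)$ for $g\in\Gamma$, write $\partial$ for the boundary at infinity, and let $(x|y)$ be the Gromov product at $o$. Since $\Mt$ is $\mathrm{CAT}(-1)$, the Gromov product extends continuously to $\Mt\cup\partial$ and satisfies
\begin{equation}\label{eq:strong}
e^{-(x|y)}\leq e^{-(x|z)}+e^{-(z|y)},
\end{equation}
by \cite[Theorems 4.2 and 5.1]{NS}. Setting $\rho(x,y)=e^{-(x|y)}$ for $x\neq y$ therefore defines a metric on $\Mt\cup\partial$, and
\begin{equation}\label{eq:prodlip}
|(x|y)-(x'|y')|\leq e^B\big(\rho(x,x')+\rho(y,y')\big)\quad\text{if }(x|y),(x'|y')\leq B .
\end{equation}
We identify $g\in\Gamma$ with the pair $(go,g^{-1}o)$ and put
\[
\Gb=\Gamma\cup(\partial\times\partial).
\]
On $\Gb$ and its powers we use the maximum of the distances $\rho$ between coordinates, and call it $\rho$ again. The space $\Gb$ is compact and the points of $\Gamma$ are isolated in it.

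Let $\beta_\xi(x)=d(o,x)-2(x|\xi)$ be the Busemann function of $\xi\in\partial$, and let $\mu$ be the Patterson--Sullivan measure on $\partial$ seen from $o$. We use the following standard facts \cite{Ma,Ro}. The measure $\mu$ has full support and $d(g_*\mu)(\xi)=e^{-h\beta_\xi(go)}d\mu(\xi)$. If $v_\pm$ denote the endpoints of $v\in T^1\Mt$, then the measure
\[
dm=e^{2h(v_-|v_+)}\,d\mu(v_-)\,d\mu(v_+)\,ds
\]
descends to the Bowen--Margulis measure on $T^1M$, which is mixing. We scale $\mu$ so that this is a probability measure. Finally, $|\{g:|g|\leq T\}|\leq Ce^{hT}$.

\subsection*{Ideal tripods}
Let $\partial^{(3)}$ be the space of ordered triples of distinct points of $\partial$. The group $\Gamma$ acts on it freely, properly and cocompactly. For $\xi\in\partial^{(3)}$ put
\[
b_\xi=\beta_{\xi_1}+\beta_{\xi_2}+\beta_{\xi_3},\qquad\st(\xi)=-\min_{x\in\Mt}b_\xi(x).
\]
At most one of the products $(x|\xi_i)$ is large, so $b_\xi(x)\geq d(o,x)-C$ locally uniformly in $\xi$. Hence the minimum exists and is continuous in $\xi$. We have
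\begin{equation}\label{eq:stcocycle}
\st(g^{-1}\xi)=\st(\xi)+b_\xi(go),
\end{equation}
which shows that $e^{h\st}\mu^{3}$ is $\Gamma$-invariant. We define
\begin{equation}\label{eq:tau}
\tau_M=\int_{\Gamma\backslash\partial^{(3)}}e^{h\st}\,d\mu^{3}\in(0,\infty).
\end{equation}

\subsection*{Lattice points}
Consider the following measures on $[0,\infty)\times\Gb$:
\[
\lambda=\sum_{g\in\Gamma}e^{-h|g|}\delta_{(|g|,g)},\qquad\lambda_\infty=dt\otimes\mu\otimes\mu,\qquad\nu=\lambda-\lambda_\infty .
\]
All three have uniformly bounded total variation on the sets $\{|t-n|\leq1\}$.

\begin{lemma}\label{lem:lattice}
There is a non-increasing function $\varepsilon:[0,\infty)\to(0,\infty)$, tending to $0$, such that $|\nu(F)|\leq\varepsilon(n)\|F\|$ for every Lipschitz function $F$ supported in $\{|t-n|\leq1\}$. If $M$ is exponentially mixing we can take $\varepsilon(n)=Ce^{-\kappa n}$.
\end{lemma}
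\begin{proof}
We may assume that $n$ is large. Let $q(\zeta,\xi)$ be $\max\{\rho(\zeta,\xi)-\frac12,0\}$ divided by its $\mu$-integral in $\zeta$. This is a Lipschitz function on $\partial\times\partial$. For $0<\eta\leq\frac12$ let $\psi$ be a probability density supported in $[-\eta,\eta]$ with $\|\psi\|\leq C\eta^{-2}$. Given Lipschitz functions $a,b$ on $\partial$, and writing $x_v$ for the footpoint of $v$, put
\begin{align*}
A(v)&=a(v_+)\,q(v_-,v_+)\,e^{-2h(v_-|v_+)}\,\psi(-\beta_{v_+}(x_v)),\\
B(v)&=b(v_-)\,q(v_+,v_-)\,e^{-2h(v_-|v_+)}\,\psi(\beta_{v_-}(x_v)).
\end{align*}
These functions are supported in a fixed compact subset of $T^1\Mt$ and have integrals $\mu(a)$ and $\mu(b)$. Geodesics diverge at most exponentially, so $v\mapsto v_\pm$ is locally H\"older. Thus, for a fixed $\alpha$, the $C^\alpha$ norms of $A$ and $B$ are at most $C\eta^{-2}\|a\|$ and $C\eta^{-2}\|b\|$. The correlation at time $t$ of their $\Gamma$-periodisations is
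\[
c_{a,b}(t)=\sum_{g\in\Gamma}\int A(v)\,B(g^{-1}\varphi_tv)\,dm(v).
\]
Only terms with $\big||g|-t\big|\leq C$ contribute. In the coordinates $v_-=\zeta$, $v_+=g\xi$ and $s=-\beta_{v_+}(x_v)$, the term of $g$ is $e^{-h|g|}$ times the integral, against $d\mu(\zeta)\,d\mu(\xi)\,ds$, of
\begin{multline*}
a(g\xi)\,b(g^{-1}\zeta)\,q(\zeta,g\xi)\,q(\xi,g^{-1}\zeta)\,e^{2h[(\xi|g^{-1}o)-(\xi|g^{-1}\zeta)]}\\
\times\psi(s)\,\psi\big(s+t-|g|+2(\zeta|go)-2(\zeta|g\xi)\big).
\end{multline*}
Let $g^\pm\in\partial$ be the endpoint of the ray from $o$ through $g^{\pm1}o$. We compare this integrand with
\[
a(g^+)\,b(g^-)\,q(\zeta,g^+)\,q(\xi,g^-)\,\psi(s)\,\psi(s+t-|g|).
\]
For large $t$, wherever either expression is non-zero we have $(\zeta|go)\leq C$ and $(\xi|g^{-1}o)\leq C$. For the first this is because the geodesic from $\zeta$ to $g\xi$ passes near $o$ and later near $go$. For the second it follows from the support of $q$. The identity $(\zeta|go)+(g^{-1}\zeta|g^{-1}o)=|g|$ and its analogue for $\xi$ then show that $\rho(g^{-1}\zeta,g^{-1}o)$ and $\rho(g\xi,go)$ are $O(e^{-t})$. So is $\rho(g^\pm,g^{\pm1}o)$. By (\ref{eq:prodlip}) the two integrands differ by $O(\eta^{-C}e^{-t}\|a\|\|b\|)$. Hence
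\begin{equation}\label{eq:corr}
\sum_{g}e^{-h|g|}a(g^+)\,b(g^-)\,\psi_2(t-|g|)=c_{a,b}(t)+O\big(\eta^{-C}e^{-t}\|a\|\|b\|\big),
\end{equation}
where $\psi_2(u)=\int\psi(s)\psi(s+u)\,ds$ is a probability density on $[-2\eta,2\eta]$.

As $\partial$ is a H\"older image of a round sphere, it has a partition of unity $(a_i)$ by at most $\eta^{-C}$ functions of norm at most $\eta^{-C}$, with $a_i$ supported in the $\eta$-ball about a point $\xi_i$. Apply (\ref{eq:corr}) to $(a_i,a_j)$, multiply by $F(t,\xi_i,\xi_j)$, sum over $i,j$ and integrate in $t$. The left side becomes $\lambda(F)+O((\eta+e^{-n})\|F\|)$. The same operations turn $\mu(a_i)\mu(a_j)$ into $\lambda_\infty(F)+O(\eta\|F\|)$. Therefore
\[
|\nu(F)|\leq C\|F\|\Big(\eta+\eta^{-C}e^{-n}+\eta^{-C}\sup_{i,j,\ t\geq n-1}|c_{a_i,a_j}(t)-\mu(a_i)\mu(a_j)|\Big).
\]
For fixed $\eta$ the supremum tends to $0$ by mixing, which proves the first statement. Under exponential mixing it is at most $C\eta^{-C}e^{-\kappa n}$, and we take $\eta$ to be a small power of $e^{-n}$.
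\end{proof}

In particular $\Gamma$ is dense in $\Gb$. We will use the lemma in several variables at once. Let $S$ be a non-empty finite set and $G$ a function on $([0,\infty)\times\Gb)^S$. Write $\|G\|_n$ for its Lipschitz norm on the slab $\big||t|-n\big|\leq|S|$. Split $G$ using the partition of unity $\prod_{e\in S}\max\{1-|t_e-n_e|,0\}$, indexed by $(n_e)\in\mathbb{Z}_{\geq0}^S$. To each piece apply Lemma \ref{lem:lattice} in a variable where $n_e$ is largest, and the total variation bound in the others. This gives
\begin{equation}\label{eq:multi}
|\nu^S(G)|\leq C\sum_{n\geq0}(1+n)^{|S|-1}\,\varepsilon\big(n/|S|\big)\,\|G\|_n .
\end{equation}
If $G$ is not compactly supported but the right side converges, we define $\nu^S(G)$ as the sum over the pieces. It is linear in $G$.

\begin{proof}[Proof of (\ref{eq:tauhyp})]
In a hyperbolic $n$-manifold, $\mu_x=e^{-h\beta_\xi(x)}\mu$ is a constant $c_0$ times the round measure on $T^1_x\Mt$. The number of orbit points in a ball of radius $T$ is asymptotic to $\mu(\partial)^2e^{hT}/h$, and also to the volume of the ball divided by $\vol(M)$. So $c_0^{-2}=2^{n-1}\omega_{n-1}\vol(M)$.

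Let $u_i$ be the unit vector at $x$ pointing to $\xi_i$. The function $b_\xi$ is minimal at the unique point $x$ where $u_1+u_2+u_3=0$. There its Hessian $3I-\sum u_iu_i^T$ has determinant $3^n/4$, and $e^{h\st}d\mu^3=d\mu_x^3$. The coarea formula gives
\begin{align*}
\tau_M&=\vol(M)\,c_0^3\,\frac{3^n}4\int_{(S^{n-1})^3}\delta(u_1+u_2+u_3)\,du\\
&=\vol(M)\,c_0^3\,\frac{3^n}4\,\omega_{n-1}\,\omega_{n-2}\Big(\frac{\sqrt3}2\Big)^{n-3}.
\end{align*}
Squaring gives (\ref{eq:tauhyp}).
\end{proof}

\section{Labelled carrier graphs}\label{sec:graphs}
The aim of this section is to turn a sum over subgroups into a sum over labelled graphs with a Lipschitz weight. A graph $X\in\Typ$ has $E=3k-3$ edges and $V=2k-2$ vertices. Let $r$ be the diameter of $M$ and put $D_0=2Er$. Balls are closed.

An oriented edge $e$ runs from $e_-$ to $e_+$ and has reverse $\bar e$. A \textbf{labelling} $\g$ of $X$ assigns to each oriented edge an element $g_e\in\Gamma$, with $g_{\bar e}=g_e^{-1}$. Labellings form a copy of $\Gamma^E$ inside $\Gb^E$. We write $t(\g)=(|g_e|)_e\in\R^E$ and $|\g|=|t(\g)|$. For an edge path $w=e_1\cdots e_n$ we put
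\[
g_w=g_{e_1}\cdots g_{e_n},\qquad|w|_\g=|g_{e_1}|+\dots+|g_{e_n}|.
\]
On loops at a base vertex, $w\mapsto g_w$ is a homomorphism, the \emph{holonomy}. We say that $\g$ \emph{carries} $\Delta$ if the holonomy is injective with image conjugate to $\Delta$. The \emph{developing map} $\tilde X\to\Mt$ sends the endpoint of the lift of a based path $w$ to $g_wo$, and sends edges to geodesic segments. Summing over unit boxes of edge lengths, we find for $j\geq1$ and $L\geq 1$ that
\begin{equation}\label{eq:crude}
|\{\g\in\Gamma^j:|\g|\leq L\}|\leq CL^{j-1}e^{hL}.
\end{equation}

Any carrier graph can be made trivalent, with geodesic and possibly constant edges, without increasing its length. Lifting its vertices to points $x_v\in B(o,r)$ gives a labelling $\g$ which carries the same subgroup. The length of the carrier is then $\sum_ed(x_{e_-},g_ex_{e_+})$, and this is within $D_0$ of $|\g|$. It follows that shortest carriers exist and that $\G(L)$ is finite. If $\g$ carries $\Delta$ we define its \textbf{excess} by
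\[
D(\g)=|\g|-\ell(\Delta)\geq0 .
\]
A labelling which comes from a shortest carrier has excess at most $D_0$.

\begin{definition}
A labelling $\g$ is \textbf{tight} if it carries a convex cocompact subgroup and $D(\g)\leq D_0+1$. It is \textbf{$K$-straight} if its developing map is a $(K,K)$-quasi-isometric embedding when each edge $e$ is given length $1+|g_e|$.
\end{definition}

A straight labelling carries a convex cocompact subgroup.

\subsection*{Tight labellings are straight}
Given $\z\in\Gb^E$, call an edge \emph{short} if $z_e\in\Gamma$, and \emph{long} if $z_e=(\xi_e,\xi_{\bar e})\in\partial\times\partial$. Let $X_0$ be the subgraph made of all vertices and all short edges. When every edge is long, grouping the points $\xi_e$ according to the vertex $e_-$ identifies $(\partial\times\partial)^E$ with $(\partial^3)^V$.

\begin{lemma}\label{lem:straight}
Let $\z$ be a limit of labellings with injective holonomy and bounded excess. Suppose that the holonomy of each component of $X_0$ has convex cocompact image. Then for some $K$ all labellings in a neighbourhood of $\z$ are $K$-straight. If all edges are long then $\z\in(\partial^{(3)})^V$, and every point of $(\partial^{(3)})^V$ has such a neighbourhood.
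\end{lemma}
\begin{proof}
Let $\g^n\to\z$ be the given labellings. We may assume $g^n_e=z_e$ on short edges. In this proof $u$ denotes a reduced, possibly trivial, path in $X_0$, and $e,f$ denote long oriented edges. By hypothesis the paths $u$ develop to uniform quasigeodesics. Hence the set $O_v=\{z_uo: u\text{ starts at }v\}$ is quasiconvex.

\begin{claim}
The point $\xi_e$ is not in the closure of $O_{e_-}$. If the path $\bar euf$ is reduced then $\xi_e\neq z_u\xi_f$.
\end{claim}
\begin{proof}[Proof of Claim]
If $\xi_e$ lies in the closure of $O_{e_-}$, the ray $[o,\xi_e)$ stays within bounded distance of $O_{e_-}$. So for any $T$ there is a path $u$ from $e_-$ with $\beta_{\xi_e}(z_uo)<-T$. Slide the initial end of $e$ along $u$ and straighten. The new graph carries the same subgroup as $\g^n$, and the length changes by $|z_u^{-1}g_e^n|-|g^n_e|$, which tends to $\beta_{\xi_e}(z_uo)$. For large $T$ this contradicts the bound on the excess.

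Now suppose $\xi_e=z_u\xi_f$. If $e=f$ then $u$ is a non-trivial loop, so $\xi_e$ is a fixed point of the loxodromic element $z_u$ and lies in the closure of $O_{e_-}$. This has been excluded. If $e\neq f$, subdivide the long edges at their midpoints. Slide the initial end of $f$ along $\bar u$, then for a distance $T$ along $e$, and straighten the first half of $f$. In the development starting at $e_-$, the midpoints of $e$ and $f$ both converge to $\xi_e$. So the change in length tends to $-T-\beta_{\xi_e}(z_uo)$, which is again impossible for large $T$.
\end{proof}

If all edges are long, the claim says exactly that $\z\in(\partial^{(3)})^V$. From now on we use only the claim and the quasigeodesic property of the paths $u$.

By the first part of the claim there is $B$ such that, for all $\g$ near $\z$,
\[
(g_eo|z_uo)\leq B\quad\text{whenever $u$ starts at }e_- .
\]
Let $\bar euf$ be reduced. This bound for $f$ and $\bar u$ gives $(z_ug_fo|z_uo)\geq|z_u|-B$. By (\ref{eq:strong}),
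\[
e^{-(g_eo|z_ug_fo)}\geq e^{-B}-e^{B-|z_u|}.
\]
This bounds $(g_eo|z_ug_fo)$ for all but finitely many $u$. For the remaining $u$ the second part of the claim bounds it on a smaller neighbourhood. After enlarging $B$ we thus have
\[
|g_{\bar eu}|\geq|g_e|+|z_u|-2B,\qquad|g_{\bar euf}|\geq|g_e|+|z_u|+|g_f|-4B .
\]
So if $u$ is replaced by a geodesic segment, the paths $\bar eu$ and $\bar euf$ develop to $(1,4B)$-quasigeodesics. By the Morse lemma their actual developments are quasigeodesics, with constants independent of $u$ and $\g$.

Shrinking the neighbourhood makes the long edges as long as we like without changing these constants. Every reduced path in $X$ then develops to a local quasigeodesic, on as large a scale as we like. The local-to-global principle \cite[Chapter 3, Theorem 1.4]{CDP} finishes the proof.
\end{proof}

\begin{coroll}\label{cor:straight}
There are $K_0,\epsilon_0,\ell_0>0$ with the following properties.
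\begin{enumerate}
\item Every labelling within distance $\epsilon_0$ of a tight one is $K_0$-straight.
\item If $\g$ carries a subgroup which is not convex cocompact and $D(\g)\leq D_0$, then $|g_e|\leq\ell_0$ for at least three edges.
\end{enumerate}
\end{coroll}
\begin{proof}
Finitely generated subgroups of a convex cocompact free group are convex cocompact. So Lemma \ref{lem:straight} applies at each point of the closure of the set of tight labellings, and compactness gives (1).

If (2) fails for every $\ell_0$, a sequence of counterexamples converges to a point with at most two short edges. The components of $X_0$ then have trivial or cyclic fundamental group. The lemma shows that the counterexamples are eventually straight, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lip}
Given $K$ and $R$ there is $C$ such that the following hold for all reduced paths $w$ and all $x,y\in B(o,R)$.
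\begin{enumerate}
\item If $\g,\g'$ are $K$-straight then $\rho(g_wy,g'_wy)\leq C\rho(\g,\g')$.
\item If $w$ has at most $R$ edges then $\g\mapsto d(x,g_wy)-|w|_\g$ has Lipschitz norm at most $C$ on the $K$-straight labellings.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Morse lemma, $K$-straight labellings satisfy
\begin{equation}\label{eq:cancel}
|g_{uv}|\geq|g_u|+|g_v|-C\quad\text{whenever $uv$ is reduced.}
\end{equation}
For (1) we may assume $w=uev$, where $e$ is the first edge with $g_e\neq g'_e$. Put $T=(g_eo|g'_eo)$, so that $e^{-T}\leq\rho(\g,\g')$ and $|g_e|,|g'_e|\geq T$. By (\ref{eq:cancel}), each of
\[
(g_wy|g_{ue}o),\qquad(g_{ue}o|g'_{ue}o),\qquad(g'_{ue}o|g'_wy)
\]
is at least $T-C$. Now apply (\ref{eq:strong}).

For (2), write $w=e_1\cdots e_n$. Then
\begin{equation}\label{eq:expand}
\begin{split}
d(x,g_wy)-|w|_\g={}&d(o,x)-2(x|g_wy)+d(o,y)-2(y|g_{\bar w}o)\\
&-2\sum_{j=2}^n(g_{\bar e_{j-1}\cdots\bar e_1}o\,|\,g_{e_j}o).
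\end{split}
\end{equation}
The first two Gromov products are at most $R$, and the others are bounded by (\ref{eq:cancel}). They are therefore Lipschitz in $\g$, by (1) and (\ref{eq:prodlip}).
\end{proof}

\subsection*{Moves}
We next compare the labellings which carry one subgroup. For each vertex of each $Y\in\Typ$, fix three infinite reduced paths leaving it through its three half-edges. A homotopy equivalence $Y\to X$ lifts to a map $\tilde Y\to\tilde X$ which identifies the ends of the two trees. Send each vertex of $\tilde Y$ to the centre of the tripod in $\tilde X$ spanned by its three chosen ends, and send edges to reduced paths. This map $\tilde\sigma$ descends to a representative $\sigma:Y\to X$ of the homotopy class, which we call \emph{standard}. It does not depend on any labelling. Automorphisms of $X$ are standard.

A \textbf{move} on $X$ is a triple $\theta=(Y,\sigma,a)$, where $Y\in\Typ$, the map $\sigma:Y\to X$ is a standard homotopy equivalence, and $a\in\Gamma^V$ is indexed by the vertices of $Y$. It turns a labelling $\g$ of $X$ into the labelling of $Y$ given by
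\[
(\theta^*\g)_f=a_{f_-}^{-1}\,g_{\sigma(f)}\,a_{f_+}.
\]
Let $\iota(\Delta)$ denote the index of $\Delta$ in its normaliser $N_\Gamma(\Delta)$. It is finite for convex cocompact $\Delta$, because the normaliser preserves the convex hull of the limit set.

\begin{lemma}\label{lem:moves}
Let $\g$ carry $\Delta\in\Gcc$. Every labelling which carries $\Delta$ equals $\theta^*\g$ for exactly $\iota(\Delta)$ moves $\theta$. For each $K$ there is a finite set $\mathcal T_K$ of moves, independent of $\g$, such that $\theta\in\mathcal T_K$ whenever $\g$ and $\theta^*\g$ are both $K$-straight.
\end{lemma}
\begin{proof}
Two labellings of $Y$ have conjugate holonomy exactly when they differ by some $a\in\Gamma^V$. For labellings carrying $\Delta$ this $a$ is unique, since $\Delta$ has trivial centraliser. Standard maps $Y\to X$ correspond to isomorphisms $\pi_1(Y)\to\Delta$ up to conjugation in $\Delta$. The group $N_\Gamma(\Delta)/\Delta$ acts freely on these, and its orbits are the $\Gamma$-conjugacy classes. This proves the first statement.

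For the second, let $\phi$ be the developing map of $\g$. Translate the developing map $\psi$ of $\theta^*\g$ so that $d(\psi(y),\phi(\tilde\sigma y))=|a_v|$ for every vertex $y\in\tilde Y$ over $v$. Then $\psi$ and $\phi\circ\tilde\sigma$ agree on ends. Suppose $x\in\tilde X$ and $y\in\tilde Y$ are the centres of corresponding triples of ends. By the Morse lemma, $\phi(x)$ and $\psi(y)$ are uniformly close to all three sides of one ideal triangle, so $d(\phi(x),\psi(y))\leq C$. In particular $|a_v|\leq C$.

It remains to bound the number of edges in $\tilde\sigma(f)$, for $f$ an edge of $\tilde Y$. Let $x$ be a vertex of this path. It is the centre of some triple of ends, so $\phi(x)$ is within $C$ of $\psi(y)$ for a vertex $y$. By the Morse lemma $\phi(x)$ is also within $C$ of $\psi(f)$. Since $\psi$ is a quasi-isometric embedding, $y$ is within $C$ of $f$, and hence of an endpoint of $f$. Since $\phi$ is one too, $x$ is within $C$ of an endpoint of $\tilde\sigma(f)$. Edges have length at least $1$, so the bound follows.
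\end{proof}

For a move $\theta=(Y,\sigma,a)$ and $\x\in B(o,r)^V$ define
\[
\Lambda_{\theta,\x}(\g)=\sum_{f}d\big(a_{f_-}x_{f_-},\,g_{\sigma(f)}a_{f_+}x_{f_+}\big)-|\g|,
\]
the sum being over the edges of $Y$. That sum is the length of a carrier of the subgroup carried by $\g$. Let $n_e$ be the total number of times the paths $\sigma(f)$ cross $e$. Every $n_e$ is at least $1$, because a proper connected subgraph of $X$ has rank less than $k$. By Lemma \ref{lem:lip},
\begin{equation}\label{eq:Lambda}
\Lambda_{\theta,\x}(\g)=\sum_e(n_e-1)|g_e|+H_{\theta,\x}(\g),
\end{equation}
where $\|H_{\theta,\x}\|\leq C$ on the $K$-straight labellings, uniformly over $\theta\in\mathcal T_K$ and $\x$.

\begin{lemma}\label{lem:auto}
If $n_e=1$ for all $e$ then $Y=X$ and $\sigma\in\Aut(X)$.
\end{lemma}
\begin{proof}
Subdivide $Y$ so that each edge maps to an edge or a vertex, and collapse the forest of edges which map to vertices. The resulting graph $Y'$ has rank $k$ and maps to $X$ bijectively on edges. So it has $V$ vertices and $Y'\to X$ is an isomorphism. A subdivision would have left a vertex of degree two in $Y'$, and a collapse one of degree at least four. Hence $Y'=Y$.
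\end{proof}

\subsection*{The weight}
Fix a Lipschitz function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,D_0]$ and to $0$ on $[D_0+1,\infty)$. If a labelling $\g$ of $X$ carries a convex cocompact subgroup, put
\[
Z(\g)=\sum_{\theta}\chi\big(D(\theta^*\g)\big),\qquad W(\g)=\frac{\chi(D(\g))}{Z(\g)},
\]
where $\theta$ runs over all moves. Put $W(\g)=0$ for every other labelling. Note that $Z\geq1$ and that $W$ vanishes outside the tight labellings. By Lemma \ref{lem:moves},
\begin{equation}\label{eq:unit}
\sum_{X\in\Typ}\ \sum_{\g\text{ carrying }\Delta}W(\g)=\frac1{\iota(\Delta)}\qquad\text{for all }\Delta\in\Gcc .
\end{equation}

\begin{prop}\label{prop:weight}
For each $K$, the excess $D$ is bounded and Lipschitz on the $K$-straight labellings. The weight $W$ is Lipschitz on all of $\Gamma^E$.
\end{prop}
\begin{proof}
We may take $K\geq K_0$. We first show that, for any constant $c$, the functions $\min\{\Lambda_{\theta,\x},c\}$ with $\theta\in\mathcal T_K$ have uniformly bounded Lipschitz norm on the $K$-straight labellings. They are bounded by (\ref{eq:Lambda}), so we need only compare $\g$ and $\g'$ which are very close. If $g_e\neq g'_e$ for some edge with $n_e\geq2$, then $|g_e|$ and $|g'_e|$ are at least $-\log\rho(\g,\g')$, and both values equal $c$. Otherwise the sums in (\ref{eq:Lambda}) agree, and the bound on $H_{\theta,\x}$ applies.

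Let $\g$ be $K$-straight. Every tight labelling carrying the same subgroup is $K$-straight, so it arises only from moves in $\mathcal T_K$. This includes the labelling of a shortest carrier. Writing $\mathbf o=(o,\dots,o)$, we get
\begin{equation}\label{eq:DZ}
D(\g)=-\min_{\theta\in\mathcal T_K,\ \x}\Lambda_{\theta,\x}(\g),\qquad
Z(\g)=\sum_{\theta\in\mathcal T_K}\chi\big(D(\g)+\Lambda_{\theta,\mathbf o}(\g)\big).
\end{equation}
As $D\geq0$, neither formula changes if $\Lambda$ is replaced by $\min\{\Lambda,D_0+1\}$. So $D$, $Z$ and $W$ are bounded and Lipschitz on the $K$-straight labellings.

Finally, take any two labellings at distance less than $\epsilon_0$. Either $W$ vanishes at both, or both are $K_0$-straight by Corollary \ref{cor:straight}. Since $0\leq W\leq1$, it follows that $W$ is Lipschitz.
\end{proof}

We extend $W$ to $\Gb^E$ by continuity. We also choose a Lipschitz function on $\Gb^E$ which agrees with the excess on tight labellings. In sums and integrals weighted by $W$, the symbol $D$ will mean this function.

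\begin{lemma}\label{lem:infinity}
On $(\partial^3)^V$ the weight $W$ vanishes outside $(\partial^{(3)})^V$. For $\bxi=(\xi_v)\in(\partial^{(3)})^V$ we have $\sum_{a\in\Gamma^V}W(a\bxi)=|\Aut(X)|^{-1}$, and $D(\bxi)=\sum_v\st(\xi_v)$ if $W(\bxi)>0$. Consequently
\begin{equation}\label{eq:I}
I_X:=\int We^{hD}\,d\mu^{2E}=\frac{\tau_M^V}{|\Aut(X)|}.
\end{equation}
\end{lemma}
\begin{proof}
A point where $W>0$ is a limit of tight labellings, so the first statement is part of Lemma \ref{lem:straight}. Let $\g\to\bxi\in(\partial^{(3)})^V$. By the same lemma $\g$ is eventually $K$-straight for a fixed $K\geq K_0$, so (\ref{eq:DZ}) holds.

If $\sigma$ is not an automorphism then $\Lambda_{\theta,\x}(\g)\to\infty$, by (\ref{eq:Lambda}) and Lemma \ref{lem:auto}. If it is one, use it to re-index $a$ and $\x$. By (\ref{eq:expand}), $d(x,g_ey)-|g_e|\to\beta_{\xi_e}(x)+\beta_{\xi_{\bar e}}(y)$ uniformly on bounded sets. Hence
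\[
\Lambda_{\theta,\x}(\g)\to\sum_vb_{\xi_v}(a_vx_v).
\]
The points $a_vx_v$ range over all of $\Mt$. Moreover $\Lambda_{\theta,\x}\geq-D$ for every move, with equality for some move in the finite set $\mathcal T_K$. It follows that the excess of $\g$ tends to $\sum_v\st(\xi_v)$. Using (\ref{eq:stcocycle}) we then obtain
\[
W(\bxi)=\frac{\chi\big(\sum_v\st(\xi_v)\big)}{|\Aut(X)|\sum_{a\in\Gamma^V}\chi\big(\sum_v\st(a_v^{-1}\xi_v)\big)}.
\]
This gives the sum over the orbit. Unfolding the integral against the $\Gamma^V$-invariant measure $(e^{h\st}\mu^3)^V$ gives (\ref{eq:I}).
\end{proof}

It remains to bound the subgroups which do not receive total weight one.

\begin{lemma}\label{lem:except}
The number of $\Delta\in\Gcc(L)$ with $\iota(\Delta)>1$ is $O(L^Ee^{hL/2})$. The number of $\Delta\in\G(L)$ which are not convex cocompact is $O(L^{E-4}e^{hL})$, and is bounded if $k=2$.
\end{lemma}
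\begin{proof}
The second statement follows from Corollary \ref{cor:straight}(2) and (\ref{eq:crude}).

For the first, let $\iota=\iota(\Delta)\geq2$ and $\Delta'=N_\Gamma(\Delta)$. This group is convex cocompact, torsion-free and virtually free. So it is free \cite{Sta}, of a rank $k'$ with $k-1=\iota(k'-1)$. Take a tight labelling of a rank $k'$ graph carrying $\Delta'$, and lift it to the $\iota$-fold cover corresponding to $\Delta$. The lift has the same developing map, so it is uniformly straight by Corollary \ref{cor:straight} in rank $k'$. By Proposition \ref{prop:weight} it has bounded excess, whence $\iota\,\ell(\Delta')\leq\ell(\Delta)+C$. By (\ref{eq:crude}) there are $O(L^Ee^{hL/2})$ possible classes $\Delta'$, and each has boundedly many subgroups of index less than $k$.
\end{proof}

\section{Counting subgroups with an error term}\label{sec:count}
In this section we evaluate weighted sums over labellings and deduce Theorem \ref{thm:count}. Fix $X\in\Typ$ and let $\mathcal E$ be its set of edges. The two propositions below use only that $W\geq 0$ and $D$ are Lipschitz on $\Gb^E$, with $I_X=\int We^{hD}d\mu^{2E}$.

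Let $\Phi$ be a function on $([0,\infty)\times\Gb)^{\mathcal E}$ with $\|\Phi\|_n\leq C(1+n)^d$. Assume that $\Phi(t(\g),\g)\geq0$ for each labelling with $W(\g)>0$. We study the non-decreasing function
\[
N(L)=\sum_{|\g|-D(\g)\leq L}W(\g)\,\Phi(t(\g),\g)=\lambda^{\mathcal E}(F_L),\qquad F_L=W\,\Phi\,e^{h|t|}\,\mathbf 1_{\{|t|\leq L+D\}}.
\]
Substituting $\lambda=\lambda_\infty+\nu$ in each factor gives
\[
N=\sum_{S\subset\mathcal E}N_S,\qquad N_S(L)=\big(\nu^S\otimes\lambda_\infty^{\mathcal E\setminus S}\big)(F_L).
\]

Suppose $S\neq\mathcal E$. Put $j=E-|S|\geq1$ and write $t=(t_S,t')$. Integrating first over the edges outside $S$, we get $N_S(L)=\nu^S(G_L)$, where
\begin{equation}\label{eq:G}
G_L=\int W\int_{|t_S|\leq u\leq L+D}e^{hu}J(u)\,du\,d\mu^{2j},\qquad J(u)=\int_{\{t'\geq0,\ |t|=u\}}\Phi .
\end{equation}
The slice carries the measure of total mass $(u-|t_S|)^{j-1}/(j-1)!$. The integration in $u$ removes the discontinuity of $F_L$, so $G_L$ is Lipschitz and (\ref{eq:multi}) applies.

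For $S=\mathcal E$ we smooth in $L$ instead. Let $0<\eta\leq1$. The average of $F_L$ over an interval of length $\eta$ has norm $\|\cdot\|_n$ at most $C\eta^{-1}(1+n)^de^{hn}$, and $N(L)$ lies between the averages of $N$ over $[L-\eta,L]$ and $[L,L+\eta]$. With $N'=\sum_{S\neq\mathcal E}N_S$, the bound (\ref{eq:multi}) gives
\begin{equation}\label{eq:sandwich}
\inf_{|u-L|\leq\eta}N'(u)-\frac{\mathcal R(L)}\eta\leq N(L)\leq\sup_{|u-L|\leq\eta}N'(u)+\frac{\mathcal R(L)}\eta,
\end{equation}
where
\[
\mathcal R(L)=C\sum_{n\leq L+C}(1+n)^{E-1+d}\varepsilon(n/E)e^{hn}.
\]
This is always $o(L^{E-1+d}e^{hL})$, and it is $O(e^{(h-2\kappa)L})$ if $M$ is exponentially mixing.

\begin{prop}\label{prop:first}
There is a function $\vartheta(L)\geq1/L$ tending to $0$ such that, uniformly over all $1$-Lipschitz functions $\Phi=\Phi(t)$ with values in $[0,1]$,
\[
N(L)=\int W\int_{|t|\leq L+D}\Phi(t)\,e^{h|t|}\,dt\,d\mu^{2E}+O\big(\vartheta(L)L^{E-1}e^{hL}\big).
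\]
If $M$ is exponentially mixing we can take $\vartheta(L)=1/L$.
\end{prop}
\begin{proof}
The displayed integral is $N_\emptyset(L)$. It changes by $O(\eta L^{E-1}e^{hL})$ when $L$ changes by at most $\eta$. For $\emptyset\neq S\neq\mathcal E$, formula (\ref{eq:G}) shows that $\|G_L\|_n\leq CL^{j-1}e^{hL}$, and that $\|G_L\|_n=0$ for $n>L+C$. Therefore
\[
|N_S(L)|\leq CL^{E-|S|-1}e^{hL}\sum_{n\leq L+C}(1+n)^{|S|-1}\varepsilon(n/E).
\]
This is $o(L^{E-1}e^{hL})$ in general and $O(L^{E-2}e^{hL})$ under exponential mixing. Now apply (\ref{eq:sandwich}). In the general case let $\eta\to0$ sufficiently slowly, and in the exponentially mixing case take $\eta=e^{-\kappa L}$.
\end{proof}

For $\Phi=1$ the main term is
\begin{equation}\label{eq:mainterm}
\int W\int_0^{L+D}\frac{u^{E-1}e^{hu}}{(E-1)!}\,du\,d\mu^{2E}=\Big(\frac{I_X}{h\,(E-1)!}+O\big(\tfrac1L\big)\Big)L^{E-1}e^{hL}.
\end{equation}

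\begin{prop}\label{prop:poly}
Let $M$ be exponentially mixing and let $H:\Gb^E\to\R^q$ be Lipschitz. Let $\Psi$ be a continuous function on $\R^E\times\R^q$ which is a homogeneous polynomial of degree $d$ on each chamber of a finite arrangement of linear hyperplanes. If $\Phi(t,\g)=\Psi(t,H(\g))$, then
\[
N(L)=P_X(L)e^{hL}+O(e^{(h-\kappa)L})
\]
for a polynomial $P_X$ of degree at most $E-1+d$. Its coefficient in that degree is
\[
\frac{I_X}{h\,(E-1)!}\int_{\Omega_X}\Psi(t,0)\,d\Leb_X(t).
\]
\end{prop}
\begin{proof}
By (\ref{eq:sandwich}) with $\eta=e^{-\kappa L}$, it is enough to expand $N_S$ for each $S\neq\mathcal E$. We work on the slab $\big||t_S|-n\big|\leq|S|$, taking $n=0$ if $S$ is empty. Recall that $H$ is bounded.

\begin{claim}
There is $C_1$ such that, for $u\geq u_n:=C_1(n+1)$, the function $J(u)$ equals a polynomial $J^*(u)$ of degree at most $j-1+d$. As functions of $(t_S,H)$ on the slab, the coefficients of $J^*$ have Lipschitz norm at most $(n+2)^C$.
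\end{claim}
\begin{proof}[Proof of Claim]
Fix $(t_S,H)$. The hyperplanes cut the simplex $\{t'\geq0,\ |t|=u\}$ into polytopes, on each of which $\Psi$ is a polynomial. Every possible vertex solves one of finitely many linear systems. So it has the form $uv+w$, with $v$ in a fixed finite set and $|w|\leq C(n+1)$. At such a point, each affine form defining a hyperplane or a facet takes a value $\alpha u+\beta$, with $\alpha$ in a fixed finite set and $|\beta|\leq C(n+1)$.

If $C_1$ is large, the signs of these values do not depend on $u\geq u_n$, and so neither does the face structure of the subdivision. Subdividing barycentrically, we write $J(u)$ as a sum of integrals of fixed polynomials over non-degenerate $(j-1)$-simplices whose vertices are affine in $u$. Hence $J$ is a polynomial of the stated degree for $u\geq u_n$.

Rescaling the slice to the unit simplex shows that each of the values $J(u_n+i)$, for $0\leq i\leq j-1+d$, has Lipschitz norm at most $(n+2)^C$ in $(t_S,H)$. Lagrange interpolation at these points gives the bound on the coefficients.
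\end{proof}

The polynomial $J^*$ does not depend on the choice of slab, since it agrees with $J$ for all large $u$. Define
\[
G_L^*=\int W\int_{-\infty}^{L+D}e^{hu}J^*(u)\,du\,d\mu^{2j}=e^{hL}\sum_{i=0}^{j-1+d}L^i\,G^{(i)} .
\]
The functions $G^{(i)}$ do not depend on $L$, and $\|G^{(i)}\|_n\leq(n+2)^C$. As $\varepsilon$ decays exponentially, each $\nu^S(G^{(i)})$ is defined. So $\nu^S(G_L^*)$ is $e^{hL}$ times a polynomial in $L$ of degree at most $E-|S|-1+d$.

We compare $G_L$ with $G^*_L$ for large $L$. If $u_n\leq L/2$, their difference involves only integrals over $u\leq u_n$, so $\|G_L-G_L^*\|_n\leq L^Ce^{hL/2}$. If $u_n>L/2$, then $n+1>L/(2C_1)$ and $\|G_L-G^*_L\|_n\leq(n+2)^Ce^{hL}$. By (\ref{eq:multi}),
\[
|N_S(L)-\nu^S(G_L^*)|\leq L^Ce^{hL/2}+e^{hL}\sum_{n+1>L/(2C_1)}(n+2)^C\varepsilon(n/E)=O(e^{(h-\kappa)L}).
\]

Only $S=\emptyset$ contributes in degree $E-1+d$. For this $S$, homogeneity gives
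\[
u^{-(E-1+d)}J(u)\to\frac1{(E-1)!}\int_{\Omega_X}\Psi(t,0)\,d\Leb_X\quad\text{as }u\to\infty,
\]
and the value of the coefficient follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $\Phi=1$ and sum $N(L)$ over $X\in\Typ$. If $W(\g)>0$ then $|\g|-D(\g)$ is the length of the subgroup carried by $\g$. So by (\ref{eq:unit}) and Lemma \ref{lem:except} the sum equals
\[
\sum_{\Delta\in\Gcc(L)}\frac1{\iota(\Delta)}=|\Gcc(L)|+O(L^Ee^{hL/2}).
\]
Lemma \ref{lem:except} also gives the last assertion of the theorem. Proposition \ref{prop:first}, together with (\ref{eq:mainterm}) and (\ref{eq:I}), now yields
\begin{equation}\label{eq:total}
|\G(L)|=\big(c_{M,k}+O(\vartheta(L))\big)L^{3k-4}e^{hL}.
\end{equation}
If $M$ is exponentially mixing, Proposition \ref{prop:poly} with $\Psi=1$ gives the expansion with $P=\sum_XP_X$.
\end{proof}

\section{The rate of convergence of the measures}\label{sec:measures}
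We now prove the main theorem. The first step is to read off $p(\Delta)$ from a tight labelling.

\begin{lemma}\label{lem:long}
There is $C_2$ with the following property. Let $\g$ be a tight labelling of $X$ which carries $\Delta$, with $|g_e|>C_2$ for all $e$. Then $p(\Delta)=\pi_X(t'/|t'|)$ for a positive vector $t'$ with $|t'-t(\g)|\leq C_2$.
\end{lemma}
\begin{proof}
The chosen shortest carrier is given by a move $\theta=(Y,\sigma,a)\in\mathcal T_{K_0}$ and points $\x\in B(o,r)^V$, with $\Lambda_{\theta,\x}(\g)\leq0$. If $C_2$ is large then (\ref{eq:Lambda}) forces $n_e=1$ for all $e$, so $\sigma$ is an automorphism by Lemma \ref{lem:auto}. The points $a_vx_v$ lie in a fixed ball. Hence the edge lengths of the carrier differ from the corresponding $|g_e|$ by a bounded amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $B\subset\Mod$ be a Borel set. For $X\in\Typ$, let $A_X\subset[0,\infty)^E$ be the union of the boundary of the orthant and the cone over $\pi_X^{-1}(B)$. Choose a $1$-Lipschitz function $\Phi_X(t)\in[0,1]$ which equals $1$ within distance $C_2$ of $A_X$ and vanishes beyond distance $C_2+1$.

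By Lemma \ref{lem:long}, $\Phi_X(t(\g))=1$ for every tight $\g$ carrying a subgroup with $p(\Delta)\in B$. Let $N_X(L)$ be the sum of Section \ref{sec:count} for $\Phi=\Phi_X$. Then (\ref{eq:unit}) and Lemma \ref{lem:except} give
\[
|\{\Delta\in\G(L):p(\Delta)\in B\}|\leq\sum_XN_X(L)+O(L^{E-2}e^{hL}).
\]
Suppose $|t|=u\geq L/2$ and $\Phi_X(t)>0$. Then $t/u$ is within $C/L$ of $\pi_X^{-1}(B)$ or of the boundary of $\Omega_X$. As $\pi_X$ is $1$-Lipschitz, the mean of $\Phi_X$ over the slice $|t|=u$ is at most
\[
\Leb_X\big(\pi_X^{-1}(B^{C/L})\big)+C/L .
\]
The slices with $u<L/2$ contribute $O(L^Ee^{hL/2})$ to the integral in Proposition \ref{prop:first}. That proposition and (\ref{eq:mainterm}) therefore give
\[
N_X(L)\leq\Big(\frac{I_X}{h\,(E-1)!}\Leb_X\big(\pi_X^{-1}(B^{C/L})\big)+C\vartheta(L)\Big)L^{E-1}e^{hL}.
\]
Sum over $X$, insert (\ref{eq:I}) and divide by (\ref{eq:total}). We obtain
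\[
p_*\mL(B)\leq\mk(B^{C/L})+C\vartheta(L),
\]
with $C$ independent of $B$. So $d_P(p_*\mL,\mk)\leq C\vartheta(L)$. This proves both the convergence and the upper bound.

For the lower bound let $s_0$ be the systole of $M$. Every cycle of a carrier graph has length at least $s_0$, so the set $B=\{\ell_1\geq s_0/L\}\subset\Mod$ has full $p_*\mL$-measure. The function $\ell_1$ is $1$-Lipschitz on $\Mod$. Hence for $\epsilon<s_0/(2L)$ the set $B^\epsilon$ misses $\{\ell_1<s_0/(2L)\}$. Some graph in $\Typ$ has an edge which is a loop, so this last set has $\mk$-measure at least $1/(CL)$. The inequality $1\leq\mk(B^\epsilon)+\epsilon$ then forces $\epsilon\geq1/(CL)$.
\end{proof}

We finish this section by passing to the topology used in \cite{Wr}. Let $\g$ be tight and let $c$ be a cyclically reduced loop in $X$. The lift of $c$ to $\tilde X$ develops to a uniform quasigeodesic, so the axis of $g_c$ meets a fixed ball $B(o,R)$. The translation length of $g_c$ is thus
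\begin{equation}\label{eq:transl}
\min_{x\in B(o,R)}d(x,g_cx)=|c|_\g+H_c(\g),
\end{equation}
where $H_c$ is bounded and Lipschitz on the tight labellings, by Lemma \ref{lem:lip}.

Let $\mathcal C$ be the set of conjugacy classes of $F_k$. Each isomorphism $F_k\to\Delta$ defines a projectivised translation length function in $\mathbb P(\R_{\geq0}^{\mathcal C})$. This space also contains Outer space $CV_k$, whose quotient by $\Out(F_k)$ is $\Mod$ \cite{CV}.

\begin{prop}\label{prop:lengthfn}
Let $f$ be a bounded $\Out(F_k)$-invariant function on the union of $CV_k$ and the set of these length functions. If $f$ is continuous at each point of $CV_k$, then $\int f\,d\mL\to\int f\,d\mk$.
\end{prop}
\begin{proof}
Theorem \ref{thm:limit} gives the statement for $f\circ p$. Suppose that $\ell(\Delta_n)\to\infty$, and that the chosen shortest carriers have type $X$ and normalised edge lengths converging to $t\in\Omega_X$. Their labellings are eventually tight, by Corollary \ref{cor:straight}(2). By (\ref{eq:transl}), the length functions of the $\Delta_n$, marked by $X$ and divided by $\ell(\Delta_n)$, converge pointwise to that of $(X,t)$.

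It follows that $f(\Delta)-f(p(\Delta))\to0$ as $\ell(\Delta)\to\infty$, uniformly while $p(\Delta)$ stays in the image of a compact subset of $\bigsqcup_X\Omega_X$. By Theorem \ref{thm:limit}, such an image can be chosen to have $p_*\mL$-measure as close to $1$ as we like for all large $L$.
\end{proof}

When $M$ is a hyperbolic surface this applies to every test function in \cite[Theorem 1.2]{Wr}, and so contains that theorem.

\section{Patterson--Sullivan measures and the Poincar\'e series}\label{sec:ps}
As in \cite{Wr}, the measures $\ms$ are averages of the measures $\mL$. Our error terms pass through this average.

\begin{proof}[Proof of Theorem \ref{thm:ps}]
Let $f$ be a bounded Lipschitz function on $\Mod$ and let $s>h$. Then
\[
\sum_{\Delta\in\G}e^{-s\ell(\Delta)}f(p(\Delta))=s\int_0^\infty e^{-sL}\sum_{\Delta\in\G(L)}f(p(\Delta))\,dL .
\]
For $f=1$ this is comparable to $(s-h)^{-E}$ as $s\downarrow h$, by Theorem \ref{thm:count}.

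Now suppose $\int f\,d\mk=0$. The inner sum is at most $C\|f\|\,d_P(p_*\mL,\mk)\,|\G(L)|$ in absolute value. By Theorem \ref{thm:limit} this is $o(L^{E-1}e^{hL})$, so the whole expression is $o((s-h)^{-E})$. Under exponential mixing the inner sum is $O(L^{E-2}e^{hL})$ and the expression is $O((s-h)^{1-E})$. Dividing by the total mass gives the two statements about measures.

Finally, under exponential mixing write $P(L)=\sum_ip_iL^i$. Then
\[
\sum_{\Delta\in\Gcc}e^{-s\ell(\Delta)}=s\sum_{i=0}^{E-1}\frac{i!\,p_i}{(s-h)^{i+1}}+s\int_0^\infty e^{-sL}\big(|\Gcc(L)|-P(L)e^{hL}\big)\,dL .
\]
By Theorem \ref{thm:count} the integral is holomorphic for $\operatorname{Re}s>h-\kappa$, and $p_{E-1}=c_{M,k}\neq0$.
\end{proof}

\section{Expansions for properties of covers}\label{sec:expected}
To expand the expectation of an invariant of $M_\Delta$, we express it in terms of a tight labelling in the form required by Proposition \ref{prop:poly}. We do this for one geometric and one topological example.

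\subsection*{The length spectrum of a random cover}
\begin{proof}[Proof of Theorem \ref{thm:moments}]
Suppose that $Q$ involves only $\ell_1,\dots,\ell_i$. Let $\g$ be a tight labelling of $X$ carrying $\Delta$. Give each edge the length $1+|g_e|$, and let $s$ be the length of a shortest cycle of $X$. The powers of that cycle show that $\ell_i(\Delta)\leq is$. By straightness, a cyclically reduced loop whose holonomy has translation length at most $is$ has length at most $K_0is$ in $X$. Any $V$ consecutive edges of a reduced path contain a cycle, so such a loop has at most $V(K_0i+1)$ edges.

Let $c_1,\dots,c_q$ list the unoriented cyclically reduced loops with at most this many edges. Let $\langle c,t\rangle$ be the length of $c$ when the edges have lengths $t$. By (\ref{eq:transl}), for $j\leq i$ the number $\ell_j(\Delta)$ is the $j$-th smallest of
\[
\langle c_1,t(\g)\rangle+H_{c_1}(\g),\ \dots,\ \langle c_q,t(\g)\rangle+H_{c_q}(\g).
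\]
Extend $H=(H_{c_1},\dots,H_{c_q})$ from the tight labellings to a Lipschitz map on $\Gb^E$. Then $Q(\Delta)=\Psi(t(\g),H(\g))$, where $\Psi$ is a product of $d$ order statistics of linear forms. This $\Psi$ has the form required in Proposition \ref{prop:poly}.

The bound on the number of edges holds equally for the shortest loops of a metric graph, so $\Psi(t,0)=Q(\pi_X(t))$ for $t\in\Omega_X$. Apply Proposition \ref{prop:poly} and sum over $X$. By (\ref{eq:unit}) the result is an expansion of $\sum_{\Delta\in\Gcc(L)}Q(\Delta)/\iota(\Delta)$. By (\ref{eq:I}) its leading coefficient is $c_{M,k}\int Q\,d\mk>0$. Since $Q(\Delta)\leq CL^d$, Lemma \ref{lem:except} allows us to drop the factor $1/\iota(\Delta)$.
\end{proof}

\begin{coroll}\label{cor:systole}
Let $M$ be exponentially mixing, of any dimension. There are polynomials $P_1$ and $P$, of degrees $3$ and $2$, such that the mean systole of the covers in $\mathbf{G}_{M,2}(L)$ is
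\[
\frac{P_1(L)}{P(L)}+O(e^{-\kappa L})=\frac{23}{90}L+O(1).
\]
\end{coroll}
\begin{proof}
Only finitely many elements of $\mathbf{G}_{M,2}$ are not convex cocompact, so Theorems \ref{thm:count} and \ref{thm:moments} apply. The slope is the integral computed in \cite{Wr}. The dumbbell and the theta graph have $\mathbf m_2$-masses $\frac35$ and $\frac25$, and mean systoles $\frac16$ and $\frac7{18}$. Hence $\int\ell_1\,d\mathbf m_2=\frac{23}{90}$.
\end{proof}

\subsection*{The topological type of a random cover}
Let $M$ be an oriented surface. A cover $M_\Delta$ has Euler characteristic $1-k$, so its topological type is determined by its number of ends. A graph $X\in\Typ$ has $2^V$ ribbon structures, that is, choices of a cyclic order at each vertex. Let $r_b(X)$ be the number of them whose thickening has $b$ boundary components.

\begin{coroll}\label{cor:type}
Let $M$ be a closed oriented surface of negative curvature. For each $b$ there is a polynomial $P_b$ such that the number of $\Delta\in\G(L)$ for which $M_\Delta$ has $b$ ends is $P_b(L)e^{hL}+O(e^{(h-\kappa)L})$. The proportion of such covers is
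\[
\frac1{a_k}\sum_{X\in\Typ}\frac{r_b(X)}{2^{2k-2}\,|\Aut(X)|}+O\big(\tfrac1L\big).
\]
For $k=2$ the cover is a pair of pants with probability $\frac45+O(1/L)$.
\end{coroll}
\begin{proof}
A straight labelling embeds the ends of $\tilde X$ in the circle $\partial$, and so gives them a cyclic order. This order determines $b$, which is the number of $\pi_1(X)$-orbits of gaps in the limit set.

We show that sufficiently close $K$-straight labellings give the same order. Take three ends of $\tilde X$, and translate the developing map by an element of $\Gamma$ so that their centre goes to $o$. By (\ref{eq:cancel}) their images are at mutual distance at least $1/C$. By Lemma \ref{lem:lip}(1) these images move by at most $C\rho(\g,\g')$ when $\g$ is replaced by $\g'$. The orientation of a triple is uniformly locally constant on the compact set of $1/C$-separated triples, so the two orders agree once $\rho(\g,\g')$ is below a fixed threshold.

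Let $W_b(\g)=W(\g)$ if $\g$ carries a cover with $b$ ends, and $W_b(\g)=0$ otherwise. By what we have just shown, $W_b$ is Lipschitz. Since $M$ is exponentially mixing and $\Gcc=\G$, we can repeat the proof of Theorem \ref{thm:count} with $W_b$ in place of $W$. This gives the expansion.

To find the leading term, let $\g$ be close to $\bxi\in(\partial^{(3)})^V$. Three ends whose centre lies over $v$ then develop close to the three points of $\xi_v$. So the order on ends is the one induced by the ribbon structure which the orientations of the triples $\xi_v$ define. Orientation is $\Gamma$-invariant and $e^{h\st}\mu^3$ is invariant under permutations, so each orientation has mass $\tau_M/2$ in $\Gamma\backslash\partial^{(3)}$. Unfolding as in Lemma \ref{lem:infinity} gives
\[
\int W_b\,e^{hD}\,d\mu^{2E}=\frac{r_b(X)}{2^V}\,I_X ,
\]
and the proportion follows.

For $k=2$, all four ribbon structures on the dumbbell and two of the four on the theta graph give a pair of pants. The limit is therefore $\frac35+\frac25\cdot\frac12=\frac45$.
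\end{proof}

\end{document}
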